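\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=2.1cm,right=2.1cm,top=2.72cm,bottom=2.72cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dV}{\,\mathrm{d}v_g}
\newcommand{\loc}{\textup{loc}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title[A sharp existence condition for Lichnerowicz equations]{A sharp existence condition for Einstein-scalar field Lichnerowicz equations on Riemannian manifolds}
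\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
-\Delta u+V(x)u=\cB(x)u^{2^*-1}+\frac{\cA(x)}{u^{2^*+1}},\qquad u\in H^1(M),
\]
on a connected Riemannian manifold of dimension $N\ge3$, where $-\Delta+V$ is coercive and $\cA\ge0$ and $\cB$ are locally integrable. We find the best dimensional constant in the smallness condition of Hebey, Pacard, and Pollack. Up to and including this constant, there is a minimal finite-energy solution as soon as some function has finite energy. No curvature bound is required, and $\cB$ may change sign. With any larger constant the statement fails, on every manifold and for every admissible nonzero $\cB\ge0$. The constant is new also for smooth coefficients on closed manifolds. Existence follows from a monotone iteration controlled by a sharp estimate for the purely singular equation, and optimality from a degeneration of the equation to a system of two algebraic equations.
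\end{abstract}
\maketitle

\section{Introduction}

Initial data for Einstein's equations coupled to a scalar field cannot be prescribed freely: they are subject to the Hamiltonian and momentum constraints. In the conformal method, which goes back to Lichnerowicz \cite{Lich}, one fixes a Riemannian manifold $(M,g)$ of dimension $N\ge3$ and seeks the physical metric in the form $u^{4/(N-2)}g$. The Hamiltonian constraint becomes the \emph{Einstein-scalar field Lichnerowicz equation}
\begin{equation}\label{eq:main}
-\Delta u+V(x)u=\cB(x)u^{p-1}+\frac{\cA(x)}{u^{p+1}},\qquad p:=2^*=\frac{2N}{N-2},
\end{equation}
see \cite{CBIP}. The coefficient $\cA$ is a sum of squares. The coefficient $\cB$ is the difference between a multiple of the potential of the field and a multiple of the squared mean curvature, so it has no preferred sign.

On closed manifolds, the case $\cB\le0$ is treated in \cite{Isenberg,CBIP}. If $\cB$ is positive somewhere, solutions may fail to exist. For smooth coefficients, with $\cA>0$ and $-\Delta+V$ coercive, Hebey, Pacard, and Pollack \cite[Theorem 3.1]{HPP} found a solution provided that
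\begin{equation}\label{eq:HPP}
\|\psi\|^{p}\int_M\frac{\cA}{|\psi|^{p}}\dV\le\frac{K}{(S\,|\cB|_{L^\infty})^{N-1}}
\qquad\text{and}\qquad\int_M\cB|\psi|^p\dV>0
\end{equation}
for some smooth $\psi>0$. Here $\|\cdot\|$ is the energy norm of $-\Delta+V$, $S$ is the least constant such that $|\varphi|_{L^p}^p\le S\|\varphi\|^p$, and $K$ is a dimensional constant. Other existence results for small $\cA$ are in \cite{NgoXu,GN}, while minimal solutions and multiplicity are studied in \cite{MaWei,Premoselli}. For noncompact manifolds and barrier methods we refer to \cite{CBIP2,Sakovich,AR}.

The work closest to ours is that of Bieganowski, d'Avenia, and Schino \cite{BDS}. They carry the mountain pass argument of \cite{HPP} over to rough coefficients and to complete manifolds with Ricci curvature bounded below and noncollapsed unit balls, and they enlarge $K$. Their method produces a finite-energy supersolution, which they show to be a solution when the Ricci curvature and $\cB$ are both nonnegative. In this paper we remove all these curvature and sign conditions, and we determine the best value of $K$.

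From now on, $(M,g)$ is a smooth connected Riemannian manifold without boundary, $N=\dim M\ge3$, and $H^1(M)$ is the closure of $\cC_0^\infty(M)$ in the usual Sobolev norm. With this convention, completeness of $M$ plays no role. We write $v_\pm=\max\{\pm v,0\}$. Our hypotheses on the coefficients are the following.
\begin{itemize}
\item[(A)] $\cA\in L^1_\loc(M)$ is nonnegative and not identically zero.
\item[(B)] $\cB\in L^1_\loc(M)$, and $\int_M\cB_+|\varphi|^p\dV\le C\|\varphi\|_{H^1}^p$ for some $C>0$ and all $\varphi\in H^1(M)$.
\item[(V)] $V\in L^\infty(M)$, and $\|u\|^2:=\int_M|\nabla u|^2+Vu^2\dV\ge c\,|u|_{L^2}^2$ for some $c>0$ and all $u\in H^1(M)$.
\end{itemize}
Conditions (A) and (V) are those of \cite{BDS}. For $s>0$, the quantity $\cA|u|^{-s}$ is understood as $0$ where $\cA=0$, and as $+\infty$ where $\cA>0$ and $u=0$.

\begin{Def}\label{def:sol}
A \emph{supersolution} of \eqref{eq:main} is a nonnegative $u\in H^1(M)$ such that $\cB u^{p-1}$ and $\cA u^{-p-1}$ are locally integrable and
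\[
\int_M\nabla u\nabla\varphi+Vu\varphi\dV\ge\int_M\bigl(\cB u^{p-1}+\cA u^{-p-1}\bigr)\varphi\dV
\qquad\text{for all }0\le\varphi\in\cC_0^\infty(M).
\]
It is a \emph{solution} if equality always holds. A function $u\in H^1(M)$ has \emph{finite energy} if $\cB|u|^p$ and $\cA|u|^{-p}$ belong to $L^1(M)$. It is \emph{positive} if its essential infimum on every compact set is positive.
\end{Def}

The energy in question is
\[
I(u)=\frac12\|u\|^2-\frac1p\int_M\cB|u|^p\dV+\frac1p\int_M\frac{\cA}{|u|^p}\dV .
\]
We measure the two nonlinear terms by
\[
\Lambda_\cA:=\inf_{\psi\in H^1(M)\setminus\{0\}}\|\psi\|^p\int_M\frac{\cA}{|\psi|^p}\dV,
\qquad
S_\cB:=\sup_{\varphi\in H^1(M)\setminus\{0\}}\frac1{\|\varphi\|^{p}}\int_M\cB_+|\varphi|^p\dV,
\]
both of which depend on $V$, and we set
\begin{equation}\label{eq:KN}
K_N:=\left[\frac{3N-2}{(N-1)(N+2)}\left(\frac{N}{N+2}\right)^{\frac N2}\left(\frac{3N-2}{N}\right)^{\frac{N}{2(N-1)}}\right]^{\frac{2(N-1)}{N-2}}.
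\end{equation}

Here is the existence result.

\begin{Th}\label{th:main}
Let \textup{(A)}, \textup{(B)}, and \textup{(V)} hold, and suppose that some function in $H^1(M)$ has finite energy. If
\begin{equation}\label{eq:small}
\Lambda_\cA\,S_\cB^{N-1}\le K_N,
\end{equation}
then \eqref{eq:main} has a finite-energy solution $u$. Moreover, $u>0$ a.e., and $u$ lies below every supersolution. If $\cB_-\in L^q_\loc(M)$ for some $q>N/2$, then $u$ is positive.
\end{Th}

The constant cannot be increased, even after fixing the manifold and the coefficient $\cB$.

\begin{Th}\label{th:sharp}
Let $\cB\ge0$, $\cB\ne0$, satisfy \textup{(B)}, and let $K>K_N$. Then there are $V\in\cC^\infty(M)$ satisfying \textup{(V)}, $\cA\in\cC_0^\infty(M)$ satisfying \textup{(A)}, and a smooth positive $\psi\in H^1(M)$ such that
\[
S_\cB^{N-1}\,\|\psi\|^p\int_M\frac{\cA}{\psi^p}\dV<K
\]
and \eqref{eq:main} has no supersolution. If $M$ is compact, one can take $\cA>0$ everywhere.
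\end{Th}

\begin{Rem}\label{rem:main}
Let us compare these statements with the earlier ones.
\begin{enumerate}[label=(\roman*)]
\item If $H^1(M)\hookrightarrow L^p(M)$ and $\cB_+$ is bounded, then (B) holds and $S_\cB\le S|\cB_+|_{L^\infty}$. Thus the first inequality in \eqref{eq:HPP}, with $K=K_N$, implies \eqref{eq:small}. The second one is not needed. In contrast with \cite{HPP,BDS}, the size of $\cB_-$ does not enter the smallness condition.

\item For smooth coefficients the solution is smooth: by positivity the singular term is locally bounded, and the regularity theory for critical equations applies \cite[Appendix B]{Struwe}. Taking $\cB\equiv1$ in Theorem \ref{th:sharp}, we see that $K_N$ is the largest constant for which \cite[Theorem 3.1]{HPP} is true.

\item The constant in \cite{HPP} is $K_N'=\frac1{N-2}(2N-2)^{-N/(N-2)}$. The largest one allowed in \cite{BDS} is $K_N''=(N-1)^{-2(N-1)/(N-2)}>K_N'$, see Remark 1.3 there. Their approximate values are as follows.
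\[
\begin{array}{c|cccc}
 &N=3&N=4&N=5&N\to\infty\\ \hline
K_N'&0.0156&0.0139&0.0104&\sim\frac12N^{-2}\\
K_N''&0.0625&0.0370&0.0248&\sim N^{-2}\\
K_N&0.1423&0.0941&0.0674&\sim27e^{-2}N^{-2}
\end{array}
\]
We have $K_N>K_N''$ in every dimension, because $(K_N/K_N'')^{\frac{N-2}{2(N-1)}}>\frac{13}{7e}\sqrt{13/5}>1$ for $N\ge5$.

\item For $a,b>0$, the scalar equation $t=bt^{p-1}+at^{-p-1}$ has a positive root exactly when $ab^{N-1}\le(N-1)^{N-1}/N^N$. This natural candidate for the best constant is too large: it is about $0.1481$ for $N=3$, and it decays only like $(eN)^{-1}$.

\item Optimality refers to constants that do not depend on $V$ and $\cA$. For particular coefficients, solutions may exist beyond \eqref{eq:small}.
\end{enumerate}
\end{Rem}

The first two examples below show the range of Theorem \ref{th:main}. The third one explains why $\cB_+$ has to be controlled on the whole of $M$.

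\begin{Ex}
Let $M$ be arbitrary, so that the Sobolev embedding may fail, and let (V) hold. Suppose that $\cB\in L^1_\loc(M)$ has bounded and compactly supported positive part, and that $\cA=\theta\cA_0$, where $\cA_0$ satisfies (A) and has compact support. The local Sobolev inequality gives (B), and every $\psi\in\cC_0^\infty(M)$ equal to $1$ on $\supp\cA_0$ has finite energy. Since $\Lambda_\cA=\theta\Lambda_{\cA_0}$, there is a finite-energy solution for all small $\theta>0$, in a range independent of $\cB_-$.
\end{Ex}

\begin{Ex}
On the hyperbolic space, (V) holds for every constant $V>-(N-1)^2/4$, and (B) holds for every bounded $\cB$. If $\Lambda_\cA<+\infty$ and \eqref{eq:small} is satisfied, we obtain a positive finite-energy solution. Because the curvature is negative, the method of \cite{BDS} gives only a supersolution here, even when $\cB\ge0$.
\end{Ex}

\begin{Ex}\label{ex:local}
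In \cite[Theorem 1.2]{BDS} the smallness condition is written with $|\cB_+|_{L^\infty(\supp\psi)}$. This norm has to be replaced by $|\cB_+|_{L^\infty(M)}$, which is what the mountain pass estimate on a sphere of $H^1(M)$ requires. To see this, take $M=\R^N$, $V=1$, and a function $\psi\in\cC_0^\infty(\{|x|<2\})$ equal to $1$ on the unit ball. Let
\[
\cA=\theta\mathbf 1_{\{|x|<1\}},\qquad\cB=1+k\mathbf 1_{\{3<|x|<4\}}.
\]
For a fixed small $\theta>0$, the hypotheses stated in \cite{BDS} hold for all $k\ge0$. However, the necessary condition in Lemma \ref{lem:nec} below fails for large $k$, since the function $w$ there is positive and independent of $k$. So there is no supersolution. Once this correction is made, the existence statements of \cite[Theorem 1.2]{BDS} are contained in Theorem \ref{th:main}.
\end{Ex}

We now describe the proofs. We freeze the focusing term and solve, at each step, a convex problem that contains the singular term without regularization. This gives a nondecreasing sequence, as in the classical monotone iteration (see \cite{MaWei,Premoselli} for minimal solutions of \eqref{eq:main} on closed manifolds). No barrier is available to bound the sequence. Instead, Lemma \ref{lem:key} shows that $\int_M\cB_+u^p\dV$ cannot cross a certain level along the segments joining consecutive iterates. Monotonicity then replaces both compactness and uniform Harnack estimates. For Theorem \ref{th:sharp}, we choose $V$ and $\cA$ so that the two nonlinear terms act in two disjoint balls, joined by a region of prescribed resistance. In the limit only the values on the two balls survive, and for one value of the resistance the resulting algebraic system has threshold exactly $K_N$.

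The same iteration describes the dependence on the size of $\cA$. For closed manifolds, $3\le N\le5$, and smooth coefficients with $\cB>0$, the next statement is part of \cite[Theorem 1.1]{Premoselli}.

\begin{Th}\label{th:threshold}
Let \textup{(A)}, \textup{(B)}, and \textup{(V)} hold, and suppose that some function in $H^1(M)$ has finite energy. There is $\theta^*\in(0,+\infty]$ such that, for $\theta\in(0,+\infty)$, equation \eqref{eq:main} with $\theta\cA$ in place of $\cA$ has a finite-energy solution if $\theta\le\theta^*$, and has no supersolution if $\theta>\theta^*$. If $\cB\ge0$ and $\cB\ne0$, then $\theta^*<+\infty$.
\end{Th}

Section \ref{S:prel} contains the functional setting and two maximum principles. The iteration and the main estimate are the subject of Section \ref{S:mon}. The three theorems are proved in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prel}

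Throughout this section and the next one, (A) and (V) are in force.

\subsection{Sobolev spaces on manifolds}

By (V), $\|\cdot\|$ is a Hilbert norm on $H^1(M)$ equivalent to $\|\cdot\|_{H^1}$. We denote its scalar product by $\langle\cdot,\cdot\rangle$. The map $u\mapsto u_+$ is continuous on $H^1(M)$, and $\langle u,u_+\rangle=\|u_+\|^2$, $\||u|\|=\|u\|$. Bounded sequences in $H^1_\loc(M)$ have subsequences converging in $L^2_\loc(M)$ and a.e.

We shall use two local estimates. The first is the Poincar\'e inequality. Every compact set is contained in a smooth, connected, relatively compact open set $\Omega$. If $m\in L^\infty(\Omega)$ is nonnegative and nonzero, then
\begin{equation}\label{eq:Poincare}
\int_\Omega h^2\dV\le C\int_\Omega|\nabla h|^2+mh^2\dV\qquad\text{for all }h\in H^1_\loc(M).
\end{equation}
The second is the local bound for subsolutions \cite[Theorem 8.17]{GT}, applied in charts. Let $\Omega'\Subset\Omega\Subset M$ be open, $q>N/2$, $C_0^{-1}\le a\le C_0$, and $|b|\le C_0$. If $z\in H^1_\loc(M)$ satisfies $-\Div(a\nabla z)+bz\le F$ weakly in $\Omega$, then
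\begin{equation}\label{eq:Moser}
\esssup_{\Omega'}z\le C\bigl(|z_+|_{L^2(\Omega)}+|F|_{L^q(\Omega)}\bigr),
\end{equation}
where $C$ depends only on $g$, $\Omega'$, $\Omega$, $q$, and $C_0$.

\begin{Lem}\label{lem:test}
Let $u\in H^1(M)$ and let $F_1,F_2\in L^1_\loc(M)$ be nonnegative. If
\[
\langle u,\varphi\rangle+\int_MF_1\varphi\dV\ge\int_MF_2\varphi\dV
\]
for all nonnegative $\varphi\in\cC_0^\infty(M)$, then the same is true for all nonnegative $\varphi\in H^1(M)$, the integrals being possibly infinite. The analogous statement holds for equalities.
\end{Lem}

\begin{proof}
Suppose first that $\varphi$ is bounded and compactly supported. A partition of unity and mollification approximate it, in $H^1(M)$ and a.e., by uniformly bounded nonnegative smooth functions supported in a fixed compact set. Dominated convergence gives the inequality.

In general, take $\phi_j\in\cC_0^\infty(M)$ converging to $\varphi$ in $H^1(M)$ and a.e., and put $\varphi_j=\min\{\varphi,(\phi_j)_+\}$. The inequality holds for $\varphi_j$, and $\varphi_j\to\varphi$ in $H^1(M)$ and a.e. Since $0\le\varphi_j\le\varphi$, Fatou's lemma gives $\int_MF_i\varphi_j\dV\to\int_MF_i\varphi\dV$. Equalities pass to the limit in the same way.
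\end{proof}

\subsection{Comparison and minimum principles}

Given nonnegative $D,f\in L^1_\loc(M)$, consider
\begin{equation}\label{eq:aux}
-\Delta u+Vu+Du^{p-1}=\frac{\cA}{u^{p+1}}+f .
\end{equation}
Its solutions, supersolutions, and subsolutions are defined as in Definition \ref{def:sol}. In particular, they are nonnegative elements of $H^1(M)$ for which $Du^{p-1}$ and $\cA u^{-p-1}$ are locally integrable.

\begin{Prop}[Comparison principle]\label{pr:comp}
If $v$ is a subsolution and $u$ is a supersolution of \eqref{eq:aux}, then $v\le u$.
\end{Prop}

\begin{proof}
The function $F=D(v^{p-1}-u^{p-1})+\cA u^{-p-1}-\cA v^{-p-1}$ is locally integrable, and it is nonnegative where $v>u$. Subtracting the two inequalities gives $\langle u-v,\varphi\rangle+\int_MF_-\varphi\dV\ge0$ for nonnegative $\varphi\in\cC_0^\infty(M)$. By Lemma \ref{lem:test} we may take $\varphi=(v-u)_+$. Then $F_-\varphi=0$, and so $\|\varphi\|^2\le0$.
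\end{proof}

The next proof uses the standard logarithmic test function, as in Brezis and Ponce \cite{BP}.

\begin{Prop}[Strong minimum principle]\label{pr:pos}
Every supersolution $u$ of \eqref{eq:aux} satisfies $u>0$ a.e. If $D\in L^q_\loc(M)$ for some $q>N/2$, then $u$ is positive.
\end{Prop}

\begin{proof}
Put $W=|V|+D$ and $v=\min\{u,1\}$. Let $\varphi\in H^1(M)$ be nonnegative, bounded, and compactly supported. We test \eqref{eq:aux} with $\varphi\,\tau_j(u)$, where $\tau_j(s)=\min\{1,j(1-s)_+\}$. Since $\tau_j$ is nonincreasing and $u^{p-1}\le u=v$ where $\tau_j(u)\ne0$, we find
\[
\int_M\tau_j(u)\nabla u\nabla\varphi+Wv\varphi\dV\ge0 .
\]
Letting $j\to\infty$ gives $\int_M\nabla v\nabla\varphi+Wv\varphi\dV\ge0$. Now replace $\varphi$ by $\varphi/(v+\varepsilon)$, with $0<\varepsilon<1$. The function $z_\varepsilon=-\log(v+\varepsilon)$ satisfies
\begin{equation}\label{eq:log}
\int_M\nabla z_\varepsilon\nabla\varphi+|\nabla z_\varepsilon|^2\varphi\dV\le\int_MW\varphi\dV .
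\end{equation}
For $\varphi=\eta^2$ with $\eta\in\cC_0^\infty(M)$, Young's inequality yields
\[
\int_M\eta^2|\nabla z_\varepsilon|^2\dV\le\int_M2W\eta^2+4|\nabla\eta|^2\dV .
\]
Since $\cA\ne0$ and $\cA u^{-p-1}\in L^1_\loc(M)$, we have $u\ne0$. Hence the functions $z_\varepsilon$ are uniformly bounded on some relatively compact set $E$ of positive measure. By \eqref{eq:Poincare} with $m=\mathbf 1_E$, they are bounded in $L^2_\loc(M)$. Fatou's lemma gives $\log v\in L^2_\loc(M)$, so $u>0$ a.e.

By \eqref{eq:log}, $-\Delta z_\varepsilon\le W$. If $W\in L^q_\loc(M)$, then \eqref{eq:Moser} bounds $z_\varepsilon$ from above on compact sets, uniformly in $\varepsilon$. This is the second assertion.
\end{proof}

\section{Monotone approximations}\label{S:mon}

We first solve \eqref{eq:aux}. Define $J_D\colon H^1(M)\to[0,+\infty]$ by
\[
J_D(u)=\frac12\|u\|^2+\frac1p\int_MD|u|^p\dV+\frac1p\int_M\frac{\cA}{|u|^p}\dV .
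\]
We call a nonnegative $f\in L^1_\loc(M)$ \emph{admissible} if $\|f\|_*:=\sup_{\|\varphi\|\le1}\int_Mf|\varphi|\dV$ is finite. In that case $\|f\|_*$ is the norm of the functional $\varphi\mapsto\int_Mf\varphi\dV$ on $H^1(M)$.

For strongly singular Dirichlet problems, Sun \cite{Sun} showed that one function of finite energy suffices for solvability. The following proposition adapts that principle, together with the usual passage from a variational inequality to the equation.

\begin{Prop}\label{pr:convex}
If $f$ is admissible and $J_D\not\equiv+\infty$, then \eqref{eq:aux} has exactly one solution. It minimizes $J_D(u)-\int_Mfu\dV$ among the nonnegative functions in $H^1(M)$.
\end{Prop}

\begin{proof}
Uniqueness follows from Proposition \ref{pr:comp}. The functional is coercive, and it is finite at some nonnegative function because $J_D(|u|)=J_D(u)$. A minimizing sequence has a subsequence converging weakly and a.e. By Fatou's lemma, the limit $u\ge0$ is a minimizer, and $J_D(u)<+\infty$.

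Let $P$ be the cone of nonnegative $\varphi\in H^1(M)$ with $D\varphi^p\in L^1(M)$. For $\varphi\in P$, compare $u$ with $u+t\varphi$, divide by $t$, and let $t\to0^+$. Using monotone convergence in the singular term, we obtain $\cA u^{-p-1}\varphi\in L^1(M)$ and
\[
\ell(\varphi):=\langle u,\varphi\rangle+\int_M\bigl(Du^{p-1}-\cA u^{-p-1}-f\bigr)\varphi\dV\ge0 .
\]
Differentiating along $t\mapsto tu$ at $t=1$ gives $\ell(u)=0$.

For $\varphi\in P$ and $k\ge1$, set $\varphi_k=(\varphi-ku)_+$. The identity $\varphi+(ku-\varphi)_+=\varphi_k+ku$ and the additivity of $\ell$ on $P$ show that $\ell(\varphi)\le\ell(\varphi_k)$. Moreover,
\[
k\langle u,\varphi_k\rangle=\langle\varphi,\varphi_k\rangle-\|\varphi_k\|^2\le\tfrac14\|\varphi\|^2,
\]
and $u<\varphi/k$ where $\varphi_k\neq0$. Therefore
\[
0\le\ell(\varphi)\le\langle u,\varphi_k\rangle+\int_MDu^{p-1}\varphi_k\dV\le\frac{\|\varphi\|^2}{4k}+\frac1{k^{p-1}}\int_MD\varphi^p\dV\longrightarrow0 .
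\]
Thus $\ell$ vanishes on $P$, which contains all nonnegative test functions.
\end{proof}

Let
\begin{equation}\label{eq:gamma}
\gamma_N:=\max_{d\ge0}\bigl(d^{\frac p{p+1}}-d^2\bigr)=\frac{2(N-1)}{3N-2}\left(\frac N{3N-2}\right)^{\frac N{2(N-1)}}.
\end{equation}
The maximum is attained at the point $d_*$ given by $d_*^{(p+2)/(p+1)}=\frac p{2p+2}=\frac N{3N-2}$. Definition \eqref{eq:KN} can be rewritten as
\begin{equation}\label{eq:Kgamma}
\gamma_N\,K_N^{\frac{N-2}{2(N-1)}}=\frac2{N+2}\left(\frac N{N+2}\right)^{\frac N2}.
\end{equation}

The next lemma is the main estimate of the paper. For the linear equation $-\Delta U+VU=f$ one has $\int_MfU\dV=\|f\|_*^2$. The singular term increases this quantity by an amount that is bounded independently of $f$.

\begin{Lem}\label{lem:key}
Let $\Lambda_\cA<+\infty$, let $f$ be admissible, and let $U$ be the solution of \eqref{eq:aux} with $D=0$. Then
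\[
\int_MfU\dV\le\|f\|_*^2+\gamma_N\Lambda_\cA^{\frac{N-2}{2(N-1)}} .
\]
\end{Lem}

\begin{proof}
Let $z\in H^1(M)$ satisfy $\langle z,\varphi\rangle=\int_Mf\varphi\dV$ for all $\varphi\in H^1(M)$, so that $\|z\|=\|f\|_*$. Put $y=U-z$. By Lemma \ref{lem:test},
\[
\langle y,\varphi\rangle=\int_M\frac{\cA\varphi}{U^{p+1}}\dV\qquad\text{for all }0\le\varphi\in H^1(M).
\]
Let $\psi\in H^1(M)$ be such that $\cA|\psi|^{-p}\in L^1(M)$. We use this identity with $\varphi=U$ and with $\varphi=|\psi|$. By H\"older's inequality,
\begin{align*}
\langle y,U\rangle=\int_M\frac\cA{U^p}\dV
&\le\left(\int_M\frac{\cA|\psi|}{U^{p+1}}\dV\right)^{\frac p{p+1}}\left(\int_M\frac\cA{|\psi|^p}\dV\right)^{\frac1{p+1}}\\
&\le\|y\|^{\frac p{p+1}}\left(\|\psi\|^p\int_M\frac\cA{|\psi|^p}\dV\right)^{\frac1{p+1}}.
\end{align*}
Taking the infimum over $\psi$, we conclude that
\[
\int_MfU\dV-\|f\|_*^2=\langle z,y\rangle=\langle U,y\rangle-\|y\|^2
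\le\max_{s\ge0}\Bigl(\Lambda_\cA^{\frac1{p+1}}s^{\frac p{p+1}}-s^2\Bigr)=\gamma_N\Lambda_\cA^{\frac2{p+2}}.
\]
Finally, $\frac2{p+2}=\frac{N-2}{2(N-1)}$.
\end{proof}

For the rest of this section we also assume (B) and the existence of a function of finite energy. Then $\Lambda_\cA<+\infty$, and $J:=J_{\cB_-}$ is not identically $+\infty$. For a nonnegative $v\in H^1(M)$, put
\[
X(v):=\int_M\cB_+v^p\dV<+\infty,
\]
so that $I(v)=J(v)-X(v)/p$. By H\"older's inequality, $\cB_+v^{p-1}$ is admissible and
\begin{equation}\label{eq:dual}
\|\cB_+v^{p-1}\|_*^2\le S_\cB^{\frac2p}X(v)^{\frac{2(p-1)}p}=S_\cB^{\frac{N-2}N}X(v)^{\frac{N+2}N}.
\end{equation}
We denote by $Tv$ the solution of \eqref{eq:aux} with $D=\cB_-$ and $f=\cB_+v^{p-1}$. By Proposition \ref{pr:comp}, $T$ preserves the order, and by Proposition \ref{pr:pos}, $Tv>0$ a.e.

The function $Tv$ is a subsolution of \eqref{eq:aux} with $D=0$ and the same $f$. Hence it lies below the function $U$ of Lemma \ref{lem:key}, and \eqref{eq:dual} gives
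\begin{equation}\label{eq:Tkey}
\int_M\cB_+v^{p-1}\,Tv\dV\le S_\cB^{\frac{N-2}N}X(v)^{\frac{N+2}N}+\gamma_N\Lambda_\cA^{\frac{N-2}{2(N-1)}} .
\end{equation}

\begin{Prop}\label{pr:iter}
Let $u_0=0$ and $u_{k+1}=Tu_k$. The sequence $(u_k)_k$ is nondecreasing and lies below every supersolution of \eqref{eq:main}. If $\sup_kX(u_k)<+\infty$, then its pointwise limit $u$ is a finite-energy solution of \eqref{eq:main}, and
\begin{equation}\label{eq:energy}
\frac1N\|u\|^2\le I(u)\le\inf J .
\end{equation}
\end{Prop}

\begin{proof}
The sequence is nondecreasing because $u_0\le u_1$ and $T$ preserves the order. Let $\overline u$ be a supersolution of \eqref{eq:main}. If $u_k\le\overline u$, then $\overline u$ is a supersolution of the equation that defines $u_{k+1}$, so $u_{k+1}\le\overline u$. The first assertion follows by induction.

By Proposition \ref{pr:convex}, $J(u_1)=\inf J$. For $k\ge1$, the same proposition and the convexity of $s\mapsto s^p$ give
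\[
J(u_{k+1})-J(u_k)\le\int_M\cB_+u_k^{p-1}(u_{k+1}-u_k)\dV\le\frac1p\bigl(X(u_{k+1})-X(u_k)\bigr).
\]
Hence $J(u_k)\le\inf J+X(u_k)/p$ for $k\ge1$.

Suppose that $X(u_k)$ is bounded. Then $(u_k)_k$ is bounded in $H^1(M)$, so $u\in H^1(M)$ and $u_k\rightharpoonup u$. By lower semicontinuity, $J(u)\le\inf J+X(u)/p$. Thus $u$ has finite energy and $I(u)\le\inf J$. For $k\ge1$,
\[
|\cB|u_k^{p-1}\le|\cB|(1+u^p)\in L^1_\loc(M),\qquad\cA u_k^{-p-1}\le\cA u_1^{-p-1}\in L^1_\loc(M).
\]
By dominated convergence in the equation for $u_{k+1}$, the function $u$ solves \eqref{eq:main}. Lemma \ref{lem:test} allows us to test with $u$, which gives $\|u\|^2=\int_M\cB u^p+\cA u^{-p}\dV$. Consequently,
\[
I(u)=\frac1N\|u\|^2+\frac2p\int_M\frac{\cA}{u^{p}}\dV\ge\frac1N\|u\|^2 .\qedhere
\]
\end{proof}

\subsection{A necessary condition}

The following obstruction is used in Example \ref{ex:local} and in Theorem \ref{th:threshold}.

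\begin{Lem}\label{lem:nec}
Let $w$ be the solution of $-\Delta w+Vw=\cA w^{-p-1}$. Then $w$ is positive. If $\cB\ge0$ and \eqref{eq:main} has a supersolution, then
\[
\int_M\cB w^{p-2}\varphi^2\dV\le\|\varphi\|^2\qquad\text{for all }\varphi\in\cC_0^\infty(M).
\]
\end{Lem}

\begin{proof}
By Propositions \ref{pr:pos} and \ref{pr:comp}, $w$ is positive and every supersolution $u$ satisfies $u\ge w$. So $\varphi^2/u\in H^1(M)$, and it can be used as a test function by Lemma \ref{lem:test}. Since $\nabla u\nabla(\varphi^2/u)\le|\nabla\varphi|^2$, we get
\[
\int_M\cB w^{p-2}\varphi^2\dV\le\int_M\cB u^{p-2}\varphi^2\dV\le\langle u,\varphi^2/u\rangle\le\|\varphi\|^2 .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{S:proofs}

We start with existence.

\begin{proof}[Proof of Theorem \ref{th:main}]
Every solution of \eqref{eq:main} is a supersolution of \eqref{eq:aux} with $D=\cB_-$ and $f=0$. In view of Propositions \ref{pr:iter} and \ref{pr:pos}, it therefore suffices to bound $X(u_k)$. This is trivial if $S_\cB=0$. Otherwise, let
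\[
X_0:=\left(\frac N{N+2}\right)^{\frac N2}S_\cB^{-\frac{N-2}2}.
\]
By the choice of $X_0$, and by \eqref{eq:small} and \eqref{eq:Kgamma},
\[
S_\cB^{\frac{N-2}N}X_0^{\frac{N+2}N}=\frac N{N+2}X_0,\qquad\gamma_N\Lambda_\cA^{\frac{N-2}{2(N-1)}}\le\frac2{N+2}X_0 .
\]
Thus \eqref{eq:Tkey} gives
\begin{equation}\label{eq:barrier}
\int_M\cB_+v^{p-1}\,Tv\dV\le X_0\qquad\text{whenever }0\le v\in H^1(M)\text{ and }X(v)=X_0 .
\end{equation}

We claim that $X(u_k)\le X_0$ for all $k$. If not, there is $k\ge0$ with $X(u_k)\le X_0<X(u_{k+1})$. By continuity, there is $t\in[0,1)$ such that $v=(1-t)u_k+tu_{k+1}$ satisfies $X(v)=X_0$. Either $k\ge1$ or $t>0$, so $v>0$ a.e. Moreover,
\[
u_k\le v\le u_{k+1}=Tu_k\le Tv .
\]
It follows from \eqref{eq:barrier} that
\[
X_0=\int_M\cB_+v^p\dV\le\int_M\cB_+v^{p-1}u_{k+1}\dV\le\int_M\cB_+v^{p-1}\,Tv\dV\le X_0 .
\]
Hence $u_{k+1}=v$ a.e. on $\{\cB_+>0\}$. This gives $X(u_{k+1})=X_0$, a contradiction.
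\end{proof}

We turn to optimality. The resistance mentioned in the introduction is
\[
R:=\frac{(N-2)^2}{4(N-1)},\qquad\text{so that}\qquad1+R=\frac{N^2}{4(N-1)} .
\]
The limiting algebraic problem is handled by the following lemma.

\begin{Lem}\label{lem:alg}
Let $\beta,y,j,d>0$ satisfy
\[
j=\beta y^{p-1},\qquad d(d+j)^{p+1}=1,\qquad y\ge d+(1+R)j .
\]
Then $\beta(1+R)^{p/2}\le K_N^{1/(N-1)}$.
\end{Lem}

\begin{proof}
We have $j=\Phi(d)$, where $\Phi(t)=t^{-1/(p+1)}-t$ is convex. Let $d_*$ be the maximum point in \eqref{eq:gamma} and $j_*=\Phi(d_*)$. Since $d_*$ maximizes $t\Phi(t)$,
\[
d_*j_*=\gamma_N,\qquad-\Phi'(d_*)=\frac{j_*}{d_*}=\frac{2(N-1)}N,\qquad1+R=\frac{Nd_*}{2j_*}.
\]
Put $s=j/j_*$. The tangent line inequality for $\Phi$ at $d_*$ reads $d/d_*\ge2-s$. By the weighted inequality between arithmetic and geometric means,
\[
\frac y{d_*}\ge2-s+\frac N2s=\frac{N+2}2\left(\frac4{N+2}+\frac{N-2}{N+2}s\right)\ge\frac{N+2}2\,s^{\frac1{p-1}} .
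\]
Therefore $\beta=j_*s\,y^{1-p}\le j_*\bigl(\frac{N+2}2d_*\bigr)^{1-p}$, and
\[
\beta(1+R)^{\frac p2}\le\left(\frac N2\right)^{\frac p2}\left(\frac{N+2}2\right)^{1-p}\gamma_N^{1-\frac p2}
=\left[\frac2{(N+2)\gamma_N}\left(\frac N{N+2}\right)^{\frac N2}\right]^{\frac2{N-2}} .
\]
By \eqref{eq:Kgamma}, the right-hand side equals $K_N^{1/(N-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
There are five steps.

\textbf{Step 1: the potentials.}
Choose two relatively compact coordinate balls $\Omega_0,\Omega_1$ with disjoint closures such that $\cB$ is not a.e. zero in $\Omega_1$. Take nonnegative $\eta_0,\eta_1\in\cC_0^\infty(M)$ with $\{\eta_i>0\}=\Omega_i$, and a nonnegative $m\in\cC_0^\infty(\Omega_0)$ with $\int_Mm\dV=1$. Let $G$ be a positive multiple, to be fixed in Step 2, of the solution $G_0\in H^1(M)$ of $-\Delta G_0+G_0=m$. By elliptic regularity and the maximum principle, $G$ is smooth and positive. For $n\ge0$, set
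\[
\omega_n=G\,(1+n\eta_0+n^2\eta_1),\qquad V_n=\frac{\Delta\omega_n}{\omega_n}+\frac m{\omega_n^2}.
\]
The function $V_n$ is smooth and equals $1$ outside a compact set. We write $\langle\cdot,\cdot\rangle_n$ for the bilinear form of $-\Delta+V_n$.

Let $Y=\{h:Gh\in H^1(M)\}$. This space contains the constants and $\cC_0^\infty(M)$, and $h\mapsto\omega_nh$ is a bijection from $Y$ onto $H^1(M)$. We use the classical ground state substitution
\begin{equation}\label{eq:ground}
\langle\omega_nh,\omega_nk\rangle_n=Q_n(h,k):=\int_M\omega_n^2\nabla h\nabla k+mhk\dV,\qquad h,k\in Y,
\end{equation}
and we abbreviate $Q_n(h)=Q_n(h,h)$. For $h,k\in\cC_0^\infty(M)$, \eqref{eq:ground} is an integration by parts. It extends to $Y$ by density: if $h_l\in\cC_0^\infty(M)$ and $\omega_nh_l\to\omega_nh$ in $H^1(M)$, then $(\omega_n\nabla h_l)_l$ is a Cauchy sequence in $L^2$, and its limit is $\omega_n\nabla h$.

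Since $1-V_n$ has compact support, \eqref{eq:Poincare} gives
\[
\|\omega_nh\|_{H^1}^2=Q_n(h)+\int_M(1-V_n)\omega_n^2h^2\dV\le C_nQ_n(h).
\]
Hence $V_n$ satisfies (V), and $(Y,Q_n)$ is a Hilbert space continuously embedded in $H^1_\loc(M)$. Note that $Q_n(h)\ge Q_0(h)$ and $Q_n(1,h)=\int_Mmh\dV$.

\textbf{Step 2: the limit space.}
Let $Y_\infty$ be the closed subspace of those $h\in Y$ that are constant on $\Omega_0$ and on $\Omega_1$. We denote the two constants by $h(\Omega_0)$ and $h(\Omega_1)$. Let $\xi$ minimize $Q_0$ among the $h\in Y_\infty$ with $h(\Omega_0)=0$ and $h(\Omega_1)=1$. For such functions $Q_0(h)=\int_MG^2|\nabla h|^2\dV$. The minimum is positive and is multiplied by $t^2$ when $G$ is multiplied by $t$. We normalize $G$ so that $Q_0(\xi)=1/R$.

For $h\in Y_\infty$, the function $h-h(\Omega_0)-(h(\Omega_1)-h(\Omega_0))\xi$ vanishes on both balls, so it is $Q_0$-orthogonal to $\xi$. As $Q_0(\xi,1)=0$, this gives $Q_0(\xi,h)=(h(\Omega_1)-h(\Omega_0))/R$. Consequently, $\zeta:=1+R\xi$ satisfies
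\begin{equation}\label{eq:zeta}
Q_0(\zeta,h)=h(\Omega_1)\qquad\text{for all }h\in Y_\infty .
\end{equation}
In particular $Q_0(\zeta)=1+R$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
h(\Omega_1)^2\le(1+R)\,Q_0(h)\qquad\text{for all }h\in Y_\infty .
\end{equation}

Now let $(h_n)_n\subset Y$ satisfy $Q_n(h_n)\le C$. Then $Q_0(h_n)\le C$ and $\int_MG^2\eta_i^2|\nabla h_n|^2\dV\le Cn^{-2}$ for $i=0,1$. Hence every subsequence has a further subsequence along which, for some $h\in Y_\infty$,
\begin{equation}\label{eq:cpt}
h_n\rightharpoonup h\text{ in }(Y,Q_0),\qquad h_n\to h\text{ in }L^2_\loc(M),\qquad G\eta_1\nabla h_n\to0\text{ in }L^2 .
\end{equation}

\textbf{Step 3: the Sobolev constants and the choice of $\cA$.}
Let $S_n$ be the constant $S_\cB$ computed with $V=V_n$, and let $\sigma=\int_M\cB(G\eta_1)^p\dV\in(0,+\infty)$. We claim that
\begin{equation}\label{eq:Sn}
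\limsup_{n\to\infty}n^{-2p}S_n\le\sigma(1+R)^{p/2}.
\end{equation}
Choose $h_n\in Y$ with $Q_n(h_n)=1$ and $\int_M\cB|\omega_nh_n|^p\dV\ge S_n-1$. Pass to a subsequence that realizes the upper limit and satisfies \eqref{eq:cpt}. Then $Q_0(h)\le1$. We have
\[
n^{-2}\omega_nh_n-h(\Omega_1)G\eta_1=n^{-2}(1+n\eta_0)Gh_n+G\eta_1\bigl(h_n-h(\Omega_1)\bigr).
\]
Both terms on the right tend to $0$ in $H^1(M)$: the first because $(Gh_n)_n$ is bounded there, the second by \eqref{eq:cpt}. By (B), $n^{-2p}\int_M\cB|\omega_nh_n|^p\dV\to\sigma|h(\Omega_1)|^p$. Now \eqref{eq:Sn} follows from \eqref{eq:CS}.

Fix $\beta$ and $\beta'$ such that
\begin{equation}\label{eq:beta}
K_N^{\frac1{N-1}}<\beta(1+R)^{\frac p2}<\beta'(1+R)^{\frac p2}<K^{\frac1{N-1}},
\end{equation}
and, for $n\ge1$, define
\[
\lambda_n=\frac{\beta'}{\sigma n^{2p}},\qquad\cA_n=\lambda_n^{N-1}m\,\omega_n^p .
\]
We have $\langle\omega_n,\omega_n\rangle_n=Q_n(1)=1$ and $\int_M\cA_n\omega_n^{-p}\dV=\lambda_n^{N-1}$. By \eqref{eq:Sn}, $(\lambda_nS_n)^{N-1}<K$ for large $n$. So the triple $(V,\cA,\psi)=(V_n,\cA_n,\omega_n)$ satisfies the inequality in the statement for large $n$. It remains to exclude supersolutions.

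\textbf{Step 4: a linear problem.}
The function $\beta'\sigma^{-1}\cB(G\eta_1)^p$ has integral $\beta'>\beta$. Truncating it and normalizing, we find a bounded $\nu\ge0$ with compact support in $\Omega_1$ such that
\begin{equation}\label{eq:nu}
\int_M\nu\dV=1,\qquad\beta\nu\le\beta'\sigma^{-1}\cB(G\eta_1)^p\le\lambda_n\cB\omega_n^p\quad\text{for all }n\ge1 .
\end{equation}
Let $\zeta_n\in Y$ be defined by $Q_n(\zeta_n,h)=\int_M\nu h\dV$ for all $h\in Y$. Taking $h=(\zeta_n)_-$ shows that $\zeta_n\ge0$. Taking $h=\zeta_n$ gives $Q_n(\zeta_n)\le CQ_0(\zeta_n)^{1/2}$, so $Q_n(\zeta_n)$ is bounded and \eqref{eq:cpt} applies. For $h\in Y_\infty$ we have $Q_0(\zeta_n,h)=Q_n(\zeta_n,h)=h(\Omega_1)$. By \eqref{eq:zeta}, the only possible limit is $\zeta$. Thus $\zeta_n\to\zeta$ in $L^2_\loc(M)$.

Recall that $\zeta=1$ in $\Omega_0$ and $\zeta=1+R$ in $\Omega_1$. The difference $e_n=\zeta_n-\zeta$ solves
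\[
-\Div(n^{-2}\omega_n^2\nabla e_n)+n^{-2}me_n=-n^{-2}m\ \text{ in }\Omega_0,\qquad
-\Div(n^{-4}\omega_n^2\nabla e_n)=n^{-4}\nu\ \text{ in }\Omega_1 .
\]
On compact subsets of the respective balls, the leading coefficients lie between two positive constants independent of $n$. Applying \eqref{eq:Moser} to $\pm e_n$, we obtain numbers $\varepsilon_n\to0^+$ such that
\begin{equation}\label{eq:unif}
\zeta_n\le1+\varepsilon_n\ \text{ a.e. on }\supp m,\qquad\zeta_n\ge1+R-\varepsilon_n\ \text{ a.e. on }\supp\nu .
\end{equation}

\textbf{Step 5: there is no supersolution for large $n$.}
Suppose that, for infinitely many $n$, equation \eqref{eq:main} with coefficients $V_n,\cA_n,\cB$ has a supersolution. Multiply it by $\lambda_n^{-1/(p-2)}$ and call the result $U_n$. Since $\frac{p+2}{p-2}=N-1$,
\begin{equation}\label{eq:Un}
-\Delta U_n+V_nU_n\ge\lambda_n\cB U_n^{p-1}+\frac{m\omega_n^p}{U_n^{p+1}} .
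\end{equation}
We shall apply Proposition \ref{pr:comp} twice, with $D=0$ and with $V_n$, $m\omega_n^p$ in place of $V$, $\cA$.

First, $-\Delta\omega_n+V_n\omega_n=m/\omega_n$, so $\omega_n$ solves \eqref{eq:aux} with $f=0$. Hence $U_n\ge\omega_n$, and
\[
y_n:=\essinf_{\{\nu>0\}}\frac{U_n}{\omega_n}\in[1,+\infty).
\]
Put $j_n=\beta y_n^{p-1}$. By \eqref{eq:nu} and \eqref{eq:Un}, $U_n$ is a supersolution of \eqref{eq:aux} with $f=j_n\nu/\omega_n$.

Second, let $d_n\in(0,1)$ be the root of $d_n\bigl(d_n+(1+\varepsilon_n)j_n\bigr)^{p+1}=1$, and set $v_n=\omega_n(d_n+j_n\zeta_n)$. Then $v_n\in H^1(M)$ and $v_n\ge d_n\omega_n$. By \eqref{eq:ground} and \eqref{eq:unif},
\[
-\Delta v_n+V_nv_n=\frac{d_nm+j_n\nu}{\omega_n}\le\frac m{\omega_n(d_n+j_n\zeta_n)^{p+1}}+\frac{j_n\nu}{\omega_n}=\frac{m\omega_n^p}{v_n^{p+1}}+\frac{j_n\nu}{\omega_n}.
\]
So $v_n$ is a subsolution of the same equation, and $v_n\le U_n$. On the set $\{\nu>0\}$, this and \eqref{eq:unif} give
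\[
y_n\ge d_n+(1+R-\varepsilon_n)j_n .
\]
Since $j_n=\beta y_n^{p-1}$ and $p>2$, the sequence $(y_n)_n$ is bounded. Along a subsequence, $(y_n,j_n,d_n)$ converges to a triple $(y,j,d)$ with $y\ge1$ that satisfies the three relations in Lemma \ref{lem:alg}. These relations force $j,d>0$, and the lemma contradicts \eqref{eq:beta}.

Finally, let $M$ be compact and fix a large $n$. For small $\delta>0$, the inequality in the statement still holds with $\cA=\cA_n+\delta$. A supersolution for $\cA_n+\delta$ would also be one for $\cA_n$, so none exists.
\end{proof}

It remains to study the parameter $\theta$.

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Let $\Sigma$ be the set of all $\theta>0$ for which the equation with coefficient $\theta\cA$ has a supersolution, and let $\theta^*=\sup\Sigma$. Since $\Lambda_{\theta\cA}=\theta\Lambda_\cA$, Theorem \ref{th:main} shows that $\Sigma\ne\emptyset$. A supersolution for one value of $\theta$ is a supersolution for all smaller values, so $(0,\theta^*)\subset\Sigma$.

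Let $\theta\in\Sigma$ and let $\overline u$ be a corresponding supersolution. The iterates in Proposition \ref{pr:iter} satisfy $X(u_k)\le X(\overline u)<+\infty$. Hence they converge to a finite-energy solution $u^\theta$ that lies below every supersolution. In particular, $u^\theta$ is nondecreasing in $\theta$.

Suppose that $\theta^*<+\infty$. The right-hand side of \eqref{eq:energy}, written for $\theta\cA$, is bounded for $\theta<\theta^*$. Therefore $\|u^\theta\|$ is bounded, and so is $X(u^\theta)$ by (B). The upper bound on the energy then controls $\int_M\cB_-(u^\theta)^p\dV$ as well. Thus, as $\theta\uparrow\theta^*$, the functions $u^\theta$ increase and converge weakly to some $u^*\in H^1(M)$ with $\cB(u^*)^p\in L^1(M)$. Since $u^*\ge u^{\theta^*/2}$, the function $u^*$ has finite energy. Dominated convergence, exactly as in Proposition \ref{pr:iter}, shows that it is a solution for $\theta=\theta^*$.

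Finally, let $\cB\ge0$ and $\cB\ne0$. Replacing $\cA$ by $\theta\cA$ multiplies the function $w$ of Lemma \ref{lem:nec} by $\theta^{1/(p+2)}$. Hence
\[
\theta^{\frac1{N-1}}\int_M\cB w^{p-2}\varphi^2\dV\le\|\varphi\|^2\qquad\text{for all }\theta\in\Sigma\text{ and }\varphi\in\cC_0^\infty(M).
\]
Choosing $\varphi$ with $\cB\varphi\ne0$ shows that $\Sigma$ is bounded.
\end{proof}

\end{document}
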